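\documentclass{svjour3}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\cM}{{\cal M}}
\begin{document}

\title{Double scattering at leading power in the exclusive production of a meson pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We first show that the collinear factorization formula used for $\gamma N\to M_1M_2N'$ at large
pair mass is incomplete at Born order, even in channels with quark exchange only. A pinch inside
the domain of momentum fractions, describing two independent quark scatterings, contributes with
the same powers of the hard scale and of $\alpha_s$. We derive the missing term for arbitrary spins
and flavours. We then apply it to $\gamma^{(*)}p\to\pi^+\rho^0_Tn$. With a real photon, it produces
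the $\rho_T$ through chiral-even nucleon distributions, which collinear factorization forbids. With
a longitudinal photon and $\Lambda_{QCD}\ll Q\ll M_{\pi\rho}$, it gives a $Q$-independent amplitude,
proportional to a single integral of the transversity GPDs. The last part contains a check in the
Regge limit and an estimate of Sudakov effects.
\end{abstract}

\section{Introduction}

\subsection{Hard exclusive processes and transversity}

When an exclusive process involves a large scale, QCD allows one in favourable cases to write its
amplitude as the convolution of a perturbative coefficient function (CF) with generalized parton
distributions (GPDs) and distribution amplitudes (DAs) \cite{LB,CFS,Diehl}. The chiral-odd GPDs,
which encode transversity, are hard to reach in this way, since they decouple from the
electroproduction of one meson at twist 2 \cite{DGP,CD}. A second meson in the final state removes
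this obstruction \cite{IPST,EPS}. In particular, Ref.~\cite{ElBeiyad} and the review \cite{Review}
present $\gamma p\to\pi^+\rho_T^0n$ at large pair mass as a twist 2 probe of transversity, on the
basis of the formula
\begin{equation}
\cM_{\rm coll}=GPD\otimes CF\otimes DA\otimes DA\,.
\label{coll}
\end{equation}
The subject has since advanced in three steps:
\begin{itemize}
\item Qiu and Yu gave all-order factorization arguments for a large class of $2\to3$ processes,
under the condition that the two fast particles come from a single hard interaction \cite{QY}.
\item Glauber gluons were found to break factorization in $\pi^0\gamma$ photoproduction, where two
gluons can be exchanged with the nucleon. Channels with quark exchange only are free of this
effect \cite{NSSW}.
\item Eq.~(\ref{coll}) was recently computed at Born order for the 26 channels with two $\pi$ or
$\rho$ mesons which involve only quark GPDs \cite{NPSW}.
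\end{itemize}
We show here that in these quark channels Eq.~(\ref{coll}) is not the whole leading-power Born
amplitude, and we compute the rest.

\subsection{From single to double scattering}

Let $s$ be the squared mass of the pair. The hard part in Eq.~(\ref{coll}) has seven elementary
legs and scales as $eg^4s^{-3/2}$. In meson-meson scattering, the Landshoff mechanism of two
independent quark scatterings \cite{Landshoff,Mueller,BS} scales as $g^4s^{-3/2}$. A real photon
can turn into a long-lived $q\bar q$ pair at the cost of one factor $e$, so the two mechanisms have
the same counting. Farrar, Sterman and Zhang concluded that lowest-order predictions for wide-angle
photoproduction are not sensitive to Sudakov corrections \cite{FSZ}. We shall indeed find no
enhancement of the double scattering. It leaves however a finite term, which is not a convolution
of twist 2 distributions.

Several ingredients of our analysis come from earlier work. The description of double scattering
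by a single distance, normal to the scattering plane, is due to Botts and Sterman \cite{BS}.
Gousset, Pire and Ralston showed that this mechanism violates hadron helicity conservation in
hadron-hadron collisions \cite{GPR}. The weakening of a double scattering singularity by the
numerator of a photon vertex is known from multiphoton loop amplitudes \cite{NS,GS}. The chiral-odd
component of the photon was introduced in large-$t$ diffractive production in Ref.~\cite{IKSS}.
Finally, Ref.~\cite{CPS} observed numerically, for two mesons separated by a rapidity gap, that the
longitudinal cross-section remains sizeable at small $Q^2$.

\subsection{Extension of the factorization formula}

Let $Q^2$ be the photon virtuality, $\Lambda$ the common size of all soft scales, and
$\eta=(\Lambda+Q)/\sqrt s$. Our main result is that, for $\eta\to0$ at fixed angle and skewness,
the Born amplitude reads
\begin{equation}
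\cM=\cM_{\rm coll}+\cM_{\rm DS}+O(\eta\,s^{-3/2})\,,
\label{main}
\end{equation}
where $\cM_{\rm coll}$ is Eq.~(\ref{coll}) at $Q=0$, and
\begin{equation}
\cM_{\rm DS}=\frac{i\pi^5\alpha_s^2C_F}{2N_c^4\sqrt{s\,t\,u}}
\int_0^1\frac{dz}{z^2\bar z^2}\;\PV\!\int_{-\infty}^{\infty}db\;\big(T_1+N_cT_2\big)\,.
\label{DS}
\end{equation}
Here $\bar z=1-z$, $t$ and $u$ are the invariants of the hard subprocess, and $b$ is the distance
between the two scatterings. The quantities $T_{1,2}$, given in Eq.~(\ref{T}), are products of the
$q\bar q$ correlators of the photon, the nucleon and the two mesons, all taken at the same $z$ and
$b$ up to $(z,b)\to(\bar z,-b)$.

The result holds at order $eg^4$ for two-parton correlators, under the conditions of
Sec.~\ref{sec:soft}. It is derived in Sec.~\ref{sec:born} and applied to transversity in
Sec.~\ref{sec:appl}. Sec.~\ref{sec:regge} gives a check of its normalization, followed by an
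estimate of higher orders which is not a proof.

\section{Factorization at Born order}
\label{sec:born}

\subsection{Kinematics and soft correlators}
\label{sec:soft}

We consider $\gamma^{(*)}(q)\,N(p)\to M_1(p_1)\,M_2(p_2)\,N'(p')$ with massless quarks, in a channel
where neither the $N\to N'$ transition nor a meson couples to two gluons. We set $\Delta=p-p'$ and
count $\sqrt{-\Delta^2}$ among the soft scales.

In the rest frame of the pair, let $P_\gamma,P_N,P_1,P_2$ be the light-like vectors of energy
$\sqrt s/2$ directed along $q,\Delta,p_1,p_2$. They lie in the $xz$ plane, at angles
$\vartheta=0,\pi,\theta,\theta+\pi$. With $\alpha=\cos^2(\theta/2)$, $p_T^2=\alpha\bar\alpha s$ and
unit vectors $n_x,n_y$,
\begin{equation}
P_1=\alpha P_\gamma+\bar\alpha P_N+p_Tn_x\,,\qquad P_2=\bar\alpha P_\gamma+\alpha P_N-p_Tn_x\,.
\end{equation}
The invariants are
\begin{equation}
s_{\gamma N}=s_{12}=s\,,\qquad s_{\gamma1}=s_{N2}=t=-\bar\alpha s\,,\qquad
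s_{\gamma2}=s_{N1}=u=-\alpha s\,,
\end{equation}
so that $s\,p_T=\sqrt{stu}$. Up to an immaterial rescaling by $1+O(\eta^2)$, we have
$q=P_\gamma-(Q^2/s)P_N$. Current conservation allows us to choose $\epsilon_\gamma\cdot P_N=0$. The
longitudinal polarization vector is then $2QP_N/s$.

To each $j=\gamma,N,1,2$ we attach a correlator, which is a matrix in Dirac and flavour space:
\begin{equation}
\langle{\rm out}|\,T\,\psi(r/2)\,\bar\psi(-r/2)\,|{\rm in}\rangle
=\frac{1_{\rm colour}}{4N_c}\int dz\;e^{\mp i(2z-1)P_j\cdot r/2}\;\Gamma_j(z,b)\,.
\label{Gamma}
\end{equation}
The separation $r$ is the sum of $b\,n_y$ and of a light-like vector opposite in direction to $P_j$.
The upper sign applies to $\gamma$ and $N$. At $b=0$ one recovers the DAs and the GPDs. For the
nucleon $z=(x+\xi)/(2\xi)$, so that $0<z<1$ is the ERBL region, and $\Gamma_N$ is the Fourier
transform of a generalized transverse-momentum distribution \cite{MMS}.

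By the {\em Born amplitude} we mean the sum of all tree diagrams of order $eg^4$ with three
$q\bar q$ pairs, integrated against the momentum-space correlators of $N,M_1,M_2$. The parton
momenta $z_jP_j+\lambda_j$ are kept exact. We add the diagrams of order $g^4$ in which the photon
enters through the soft (hadronic) part of its own correlator. We assume the following:
\begin{itemize}
\item[(i)] The soft correlators are smooth. They are confined to transverse components of
$\lambda_j$ of order $\Lambda$, and to a light-cone component of order $\Lambda^2/\sqrt s$. Their
Dirac components without a factor $\slashed P_j$ are smaller by $\Lambda/\sqrt s$.
\item[(ii)] The meson correlators are supported inside $0<z<1$, and the nucleon correlator vanishes
near $x=\pm\xi$.
\end{itemize}
Condition (i) is the usual separation between soft parts and radiative corrections. Condition (ii)
sets aside the end points. The amplitude is linear in each correlator, so a partition of unity
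isolates their neighbourhoods, and these cannot cancel a term which depends on the correlators
elsewhere. When we insert realistic DAs in the final formulae, we assume that the end points are
harmless, as the collinear treatment also does \cite{QY}.

\subsection{Pinch singularities}

We shall use repeatedly one fact. For a smooth $f$ of compact support,
\begin{equation}
\int dz\;\frac{f(z)}{(z-z^{(1)}+i0)\cdots(z-z^{(n)}+i0)}
\quad\hbox{is a smooth function of the real } z^{(i)},
\label{smooth}
\end{equation}
and likewise with $-i0$ everywhere. Indeed, Feynman parameters and integrations by parts turn this
integral into an average of the Cauchy transform of $f^{(n-1)}$, which is smooth up to the real
axis.

Cutting an internal line of a tree diagram separates a set $S$ of partons from the photon. Let
$Z_j\in\{0,z_j,\bar z_j,1\}$ be the total momentum fraction of hadron $j$ contained in $S$. At
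$\eta=0$ the virtuality of the line is
\begin{equation}
D_S=(Z_NP_N-Z_1P_1-Z_2P_2)^2=s\,\big[Z_1Z_2-Z_N(\alpha Z_1+\bar\alpha Z_2)\big]\,.
\end{equation}
There are four possibilities:
\begin{itemize}
\item $S$ consists of the two partons of one hadron. The line is a gluon and the colour factor
vanishes.
\item $S$ involves exactly two hadrons. Then $D_S$ is a monomial, which does not vanish by (ii).
\item $S$ involves the three hadrons and contains both partons of the nucleon. Then
$D_S=-s(\alpha Z_1\bar Z_2+\bar\alpha Z_2\bar Z_1)<0$, since $S$ does not contain all six partons.
\item $S$ contains one parton of the nucleon and at least one parton of each meson. Then $D_S$ is
a decreasing linear function of $Z_N$, with a zero in the ERBL region (this location was noted in
Ref.~\cite{NPSW}). We call such a set {\em singular}.
\end{itemize}
Suppose that all the singular sets of a diagram contain the same parton of the nucleon. Their poles
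then lie on the same side of the $z_N$ contour. For $\eta\ne0$ the denominators remain linear in
$z_N$, with coefficients shifted by $O(\eta)$. By Eq.~(\ref{smooth}), the diagram equals its
collinear approximation up to $O(\eta s^{-3/2})$.

Otherwise, two singular sets contain different partons of the nucleon. In a tree, two sets are
either nested or disjoint, so these two are disjoint. Each of them must then contain exactly one
parton of each hadron, and together they contain all six. The two lines therefore end on the photon
vertex. The photon splits into a quark and an antiquark, which undergo separate $2\to2$
scatterings, denoted A and B respectively.

There are twelve such diagrams, since the fermion arrows at A can be assigned in three ways and the
fermion lines can be joined in two ways at each scattering. Their two gluon propagators involve two
hadrons each and are never singular. These diagrams contain {\em the only pinch away from the end
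points}.

\subsection{Integration through the pinch}

In one of these diagrams, let $z_jP_j+\lambda_j$ be the momentum of the parton of hadron $j$ which
takes part in A. We write the momentum of the quark coming from the photon as
\begin{equation}
\ell=aP_\gamma+\beta P_N+\ell_xn_x+\ell_yn_y\,.
\end{equation}
Up to shifts of relative order $\eta$ which do not depend on the fractions, momentum conservation
gives
\begin{equation}
a=\alpha z_1+\bar\alpha z_2\,,\qquad \beta=\bar\alpha z_1+\alpha z_2-z_N\,,\qquad
\ell_x=(z_1-z_2)\,p_T\,,
\end{equation}
so that $dz_N\,dz_1\,dz_2=da\,d\beta\,d\ell_x/p_T$. The normal component
\begin{equation}
\ell_y=(\lambda_1+\lambda_2-\lambda_N)_y
\end{equation}
is fixed by the intrinsic transverse momenta alone.

With $\vec\ell^{\,2}=\ell_x^2+\ell_y^2$, the two quark denominators are
\begin{align}
D_A&=as\,(\beta-\beta_A+i0)\,,& \beta_A&=\frac{\vec\ell^{\,2}}{as}\,,\nonumber\\
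D_B&=-\bar as\,(\beta-\beta_B-i0)\,,& \beta_B&=-\frac{Q^2}{s}-\frac{\vec\ell^{\,2}}{\bar as}\,.
\end{align}
We have $\beta_A-\beta_B=(\vec\ell^{\,2}+\mu^2)/(a\bar as)$ with $\mu^2=a\bar aQ^2$. At $\eta=0$ the
contour is thus pinched at $\beta=\ell_x=0$, that is on the line $z_N=z_1=z_2=a$. Moving the first
pole across the contour gives the identity
\begin{equation}
\frac1{D_AD_B}=\frac{2\pi i}{s}\,\frac{\delta(\beta-\beta_A)}{\vec\ell^{\,2}+\mu^2}
-\frac{1}{a\bar as^2}\,\frac1{(\beta-\beta_A-i0)(\beta-\beta_B-i0)}\,.
\label{split}
\end{equation}
The second term is of the type (\ref{smooth}) and tends to its collinear limit.

In the first term, the numerator
${\cal N}=\slashed\ell\,\slashed\epsilon_\gamma(\slashed\ell-\slashed q)$ is a polynomial in
$\ell_x,\ell_y,Q$ without constant term. For transverse and longitudinal photons its linear part is
\begin{equation}
{\cal N}_T=\big(a\,\slashed\epsilon_\gamma\slashed\ell_\perp
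-\bar a\,\slashed\ell_\perp\slashed\epsilon_\gamma\big)\slashed P_\gamma\,,\qquad
{\cal N}_L=-2a\bar aQ\,\slashed P_\gamma\,.
\label{N}
\end{equation}
The product of ${\cal N}$ with the rest of the diagram can therefore be written
$\ell_xf_x+\ell_yf_y+Qf_L$. The functions $f$ are smooth in $\ell_x/\sqrt s$ and in all the small
parameters, and they have compact support in $\ell_x$.

Let $\nu=(\ell_y^2+\mu^2)^{1/2}$. The smoothness of the Cauchy transform gives
\[
\int \frac{d\ell_x\,f}{\ell_x\mp i\nu}=\PV\!\int \frac{d\ell_x\,f}{\ell_x}\pm i\pi f(0)
+O(\nu/\sqrt s)\,.
\]
Taking the sum and the difference of these two relations, we obtain
\begin{equation}
\int d\ell_x\,\frac{\ell_xf_x+\ell_yf_y+Qf_L}{\ell_x^2+\nu^2}
=\PV\!\int\frac{d\ell_x}{\ell_x}\,f_x
+\pi\,\frac{\ell_yf_y+Qf_L}{\sqrt{\ell_y^2+a\bar aQ^2}}\bigg|_{\ell_x=0}+O(\eta)\,.
\label{key}
\end{equation}
The error is uniform in the $\lambda_j$, because $|\ell_y|/\nu\le1$ and
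$Q/\nu\le(a\bar a)^{-1/2}$. To this accuracy we may set $\eta=0$ inside the functions $f$.

The first term of Eq.~(\ref{key}) is what a collinear calculation gives. There one sets
$\ell_y=Q=0$, and the Feynman prescription turns the denominator into $\ell_x^2-i\epsilon$, which
yields the principal value. Together with the second term of Eq.~(\ref{split}) and the unpinched
diagrams, it builds $\cM_{\rm coll}$.

The second term of Eq.~(\ref{key}) is homogeneous of degree zero in $(\ell_y,Q)$. It is therefore
of leading power, although it is lost if these variables are set to zero first. For a real photon
it is proportional to $\sgn\ell_y$. The hard part thus has a jump in the intrinsic transverse
momentum, and cannot be Taylor expanded around the collinear direction.

We now write this term in $b$ space. With a photon vertex $-iee_q\gamma^\mu$, the first term of
Eq.~(\ref{split}) shows that the pointlike part of the correlator (\ref{Gamma}) is
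\begin{equation}
\Gamma_\gamma(a,b)=-\frac{N_c\,ee_q}{4\pi^3}\int d^2\ell\;e^{i\ell_yb}\,
\frac{{\cal N}_{T,L}}{\vec\ell^{\,2}+\mu^2}\,.
\label{pointlike}
\end{equation}
The second term of Eq.~(\ref{key}) is $\int d\ell_x\,{\cal N}_{T,L}/(\vec\ell^{\,2}+\mu^2)$, with
symmetric limits, times the rest of the diagram evaluated at the pinch. It is therefore obtained by
the replacement
\begin{equation}
\frac1{p_T}\int d\beta\,d\ell_x\;\frac{iee_q\,{\cal N}}{D_AD_B}\;\longrightarrow\;
\frac{16\pi^3}{s\,p_T}\;\PV\!\int db\;e^{-i\ell_yb}\;\frac{\Gamma_\gamma(a,b)}{4N_c}\,.
\label{replace}
\end{equation}
The hadronic part of the photon obeys the same rule. At order $g^4$ it enters only through two
disconnected scatterings. Each of these must involve all four particles, since
$P_\gamma+P_N=P_1+P_2$ is the only linear relation among the $P_j$. By (i), the rest of the diagram
can be evaluated at $\beta=\ell_x=0$, and the integral of the photon correlator over $\beta$ and
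$\ell_x$ is the right-hand side of Eq.~(\ref{replace}). From now on $\Gamma_\gamma$ is the full
correlator.

The phase $e^{-i\ell_yb}$ factorizes, and the three $\lambda_j$ integrations produce the three other
correlators at $z=a$. A hadron whose field $\psi$ enters A contributes $\Gamma_j=\Gamma_j(z,b)$.
Otherwise it contributes $\Gamma'_j=\Gamma_j(\bar z,-b)$. Six diagrams have one quark loop and six
have two, and their sums are
\begin{align}
T_1&=\sum_{jkl}\frac{\tr\big[\Gamma_i\gamma^\mu\,\Gamma'_j\gamma^\nu\,
\Gamma_k\gamma_\mu\,\Gamma'_l\gamma_\nu\big]}{s_{ij}\,s_{jk}}\,,\nonumber\\
T_2&=\sum_{jkl}\frac{\tr\big[\Gamma_i\gamma^\mu\,\Gamma'_j\gamma^\nu\big]\,
\tr\big[\Gamma_k\gamma_\mu\,\Gamma'_l\gamma_\nu\big]}{s_{ij}^2}\,,
\label{T}
\end{align}
where $i=\gamma$ and $(j,k,l)$ runs over the permutations of $(N,1,2)$. The traces include flavour.

The two gluon exchanges give a factor $-g^4/(z^2\bar z^2)$, besides the invariants shown in
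Eq.~(\ref{T}). The colour factors are $\tr(t^at^bt^at^b)=-C_F/2$ and
$\tr(t^at^b)\tr(t^at^b)=N_cC_F/2$, and each quark loop gives a minus sign. Hence
\begin{equation}
i\cM_{\rm DS}=-\frac{16\pi^3g^4}{(4N_c)^4\sqrt{stu}}\,\frac{C_F}{2}
\int_0^1\frac{dz}{z^2\bar z^2}\,\PV\!\int db\,\big(T_1+N_cT_2\big)\,.
\end{equation}
This establishes Eqs.~(\ref{main}) and (\ref{DS}). At the pinch both scatterings are on shell, so
$\cM_{\rm DS}$ does not depend on the gauge of the gluon propagators.

\subsection{Helicity structure}

Because the four momenta are coplanar, the traces can be evaluated in general. We use the chiral
basis with $\gamma_5={\rm diag}(-1,1)$, and the real spinors $w_+=s^{1/4}(0,\chi_+)$ and
$w_-=s^{1/4}(\chi_-,0)$, where $\chi_+=(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and
$\chi_-=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$. The leading part of each correlator is
described by a $2\times2$ helicity matrix $c^j$,
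\begin{equation}
\Gamma_j=\sum_{hh'}c^j_{hh'}\,w_h(P_j)\,\bar w_{h'}(P_j)\,.
\end{equation}
The Dirac structures correspond to
\begin{equation}
\slashed P\to1\,,\qquad \gamma_5\slashed P\to\sigma_3\,,\qquad
\slashed v\slashed P\to\hat v\equiv i(v^x\sigma_2-v^y\sigma_1)\,.
\end{equation}
Here $v$ is transverse to $P$, with components $v^y$ along $n_y$ and $v^x$ along
$(\cos\vartheta,0,-\sin\vartheta)$. Chiral-even matrices are diagonal and chiral-odd ones are
off-diagonal. We note that
\begin{equation}
\hat v\,\hat v'=-(v\cdot v'+i\sigma_3\,v\times v')\,,
\end{equation}
with Euclidean two-dimensional products.

The current $\bar w_h(P_i)\gamma^\mu w_{h'}(P_j)$ vanishes for $h\ne h'$. For $h=h'$ it equals
\begin{equation}
J_h(i,j)=\sqrt s\,\Big(\cos\tfrac{\vartheta_i-\vartheta_j}2,\;
\sin\tfrac{\vartheta_i+\vartheta_j}2,\;ih\sin\tfrac{\vartheta_i-\vartheta_j}2,\;
\cos\tfrac{\vartheta_i+\vartheta_j}2\Big)\,.
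\end{equation}
Inserting the four angles gives
\begin{equation}
\frac{J_h(i,j)\cdot J_{h'}(k,l)}{s_{ij}}=\sgn(ijkl)\,\big(W+hh'\big)\,,\qquad
W=\frac{s_{il}-s_{ik}}{s_{ij}}\,,
\label{JJ}
\end{equation}
where $\sgn(ijkl)$ is the signature relative to $(\gamma,N,1,2)$. Since $s+t+u=0$, we have
$W+1=-2s_{ik}/s_{ij}$ and $W-1=2s_{il}/s_{ij}$.

A term of $T_1$ contains Eq.~(\ref{JJ}) for the orders $(ijkl)$ and $(jkli)$, whose signatures are
opposite. Helicity is reversed at each chiral-odd correlator and conserved elsewhere. The term is
therefore equal to $R\,\tr[c^ic^jc^kc^l]$, with
\begin{equation}
R=\left\{\begin{array}{ll}
-4s_{ik}^2/(s_{ij}s_{jk})\quad&\hbox{if all four are even or all four are odd,}\\[2pt]
-4&\hbox{if only $i$ and $k$ are odd,}\\[2pt]
4s_{ik}/s_{ij}&\hbox{if only $i$ and $j$ are odd,}
\end{array}\right.
\label{R}
\end{equation}
and cyclically. A term of $T_2$ contains the orders $(ijkl)$ and $(jilk)$, which have the same
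signature and the same $W$. It vanishes unless the two correlators of each loop have the same
chirality. If the two loops also have the same chirality, it equals
\begin{equation}
2\,\frac{s_{ik}^2+s_{il}^2}{s_{ij}^2}\,\tr[c^ic^j]\tr[c^kc^l]
+2W\tr[\sigma_3c^ic^j]\tr[\sigma_3c^kc^l]\,.
\label{same}
\end{equation}
If one loop is even and the other odd, it equals
\begin{equation}
-4\,\frac{s_{ik}s_{il}}{s_{ij}^2}\,\tr[c^ic^j]\tr[c^kc^l]\,.
\label{mixed}
\end{equation}
As a check of signs and colour factors, take one flavour and all $c^j=1$. The terms with $k=N$ in
$T_1+N_cT_2$ add up to
\[
8N_c\left[\frac{s^2+u^2}{t^2}+\frac{s^2+t^2}{u^2}-\frac2{N_c}\frac{s^2}{tu}\right],
\]
which is proportional to the squared $qq\to qq$ matrix element, as it should be.

For the pointlike photon, Eqs.~(\ref{N}) and (\ref{pointlike}) give
\begin{align}
c^\gamma_L&=\frac{N_c\,ee_q}{\pi^2}\,z\bar z\,Q\,K_0(\mu|b|)\,,\nonumber\\
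c^\gamma_T&=\frac{iN_c\,ee_q}{2\pi^2}\,\sgn(b)\,\mu K_1(\mu|b|)\,
\big[(2z-1)\epsilon_\gamma^y+i\sigma_3\epsilon_\gamma^x\big]\,.
\label{cgamma}
\end{align}
For a real photon $\sgn(b)\,\mu K_1(\mu|b|)$ becomes $1/b$, which explains the principal value in
Eq.~(\ref{DS}). Eqs.~(\ref{DS}) and (\ref{R})--(\ref{cgamma}) determine the double scattering term
in every channel.

\section{Applications to transversity}
\label{sec:appl}

We specialize to $\gamma^{(*)}p\to\pi^+\rho_T^0n$, with $M_1=\pi^+$ and $M_2=\rho^0$. The nucleon
matrix is
\begin{equation}
c^N=-2\,\big(F+\tilde F\sigma_3-\hat F_T\big)\,.
\end{equation}
At $b=0$, $F$, $\tilde F$ and $F_T^j$ are the standard $\gamma^+$, $\gamma^+\gamma_5$ and
$i\sigma^{+j}$ matrix elements of Ref.~\cite{Diehl}, for the flavour combination $u-d$ and at
$x=\xi(2z-1)$. The meson components without orbital angular momentum are
\begin{equation}
c^\pi=f_\pi\,\phi_\pi(z,b)\,\sigma_3\,,\qquad
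c^\rho=f_\rho^\perp\,\phi_\perp(z,b)\,\hat\epsilon_\rho^*\,,
\label{mesons}
\end{equation}
which fixes the phases of the meson states. At $b=0$ they reduce to the normalized twist 2 DAs,
with $f_\pi=131$~MeV.

The functions $\phi$ are even in $b$ and symmetric under $z\to\bar z$. When the photon matrix has
the same symmetry, the nucleon can be taken at $(z,b)$ in every diagram. The six one-loop diagrams
are listed in Table~\ref{tab}. Flavour allows two quark loops only for the pairing
$(\gamma\rho)(N\pi)$, with a factor $(e_u-e_d)/\sqrt2$.

\begin{table}[h]
\caption{The one-loop diagrams. The quark is a $d$ between $N$ and $\pi$, and a $u$ between $\pi$
and $N$. The columns $r_L$, $r_\chi$ and $\zeta$ follow from Eq.~(\ref{R}), after reordering the
helicity matrices as explained in the text.}
\label{tab}
\begin{center}
\begin{tabular}{lccccc}
\hline
cyclic order & $\sqrt2\times$flavour ($\rho^0$) & $\sqrt2\times$flavour ($\omega$)
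& $r_L$ & $r_\chi$ & $\zeta$\\
\hline
$N\gamma\rho\pi$ & $-e_d$ & $e_d$ & $-4$ & $4t/u$ & $+$\\
$N\rho\gamma\pi$ & $-e_d$ & $e_d$ & $4s/t$ & $4s/u$ & $-$\\
$N\gamma\pi\rho$ & $e_d$ & $e_d$ & $-4u/t$ & $4$ & $+$\\
$N\rho\pi\gamma$ & $-e_u$ & $e_u$ & $4u/t$ & $4$ & $-$\\
$N\pi\gamma\rho$ & $e_u$ & $e_u$ & $-4s/t$ & $4s/u$ & $+$\\
$N\pi\rho\gamma$ & $e_u$ & $e_u$ & $4$ & $4t/u$ & $-$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Electroproduction with a longitudinal photon}
\label{sec:L}

Consider the range $\Lambda\ll Q\ll\sqrt s$, where the photon is pointlike. The function $K_0$
restricts $|b|$ to values of order $1/Q$. The hadron correlators can then be taken at $b=0$, with a
relative error $O(\Lambda^2/Q^2)$, and
\begin{equation}
\int db\;c_L^\gamma=\frac{N_c\,ee_q}{\pi}\,\sqrt{z\bar z}
\label{intL}
\end{equation}
does not depend on $Q$. Only twist 2 distributions remain.

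The $\rho_T$ and the nucleon are the two chiral-odd correlators, and $T_2=0$. Apart from flavour and
the scalar functions of $\gamma$, $\pi$ and $\rho$, each diagram equals
\[
r_L\tr[2\hat F_T\,\hat\epsilon^*_\rho\,\sigma_3]=-4i\,r_L\,F_T\times\epsilon_\rho^*\,.
\]
The flavour-weighted sum of the $r_L$ in Table~\ref{tab} is $8(e_u+e_d)/\sqrt2$. Since
$\cM_{\rm coll}$ vanishes for a longitudinal photon at $Q=0$, we get
\begin{equation}
\cM_L=\frac{8\sqrt2\,\pi^4\alpha_s^2C_F\,e\,(e_u+e_d)\,f_\pi f_\rho^\perp}{N_c^3\sqrt{stu}}
\int_0^1dz\,\frac{\phi_\pi(z)\,\phi_\perp(z)}{(z\bar z)^{3/2}}\;
F_T\big(\xi(2z-1),\xi,\Delta^2\big)\times\epsilon_\rho^*\,,
\label{ML}
\end{equation}
with relative corrections of order $\Lambda^2/Q^2$ and $Q/\sqrt s$.

The usual suppression of a longitudinal amplitude by $Q/\sqrt s$ is thus absent, and $\cM_L$ has
the same scaling as the transverse amplitude. It vanishes only for $Q\ll\Lambda$, when the hadron
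size cuts off the $b$ integral. The three-dimensional convolution has collapsed to a single
integral over the ERBL region. For the asymptotic DAs $6z\bar z$ this integral is
\begin{equation}
\frac{9}{\xi^2}\int_{-\xi}^{\xi}dx\,\sqrt{\xi^2-x^2}\;F_T(x,\xi,\Delta^2)\times\epsilon^*_\rho\,.
\end{equation}
In the forward direction, $F_T$ flips the nucleon helicity and is proportional to
$H_T+(\xi\tilde E_T-\xi^2E_T)/(1-\xi^2)$.

For $\pi^+\omega_T$ the sum in Table~\ref{tab} is $-8(e_u-e_d)\,s/(\sqrt2\,t)$. If the $\omega$ and
the $\rho$ have the same chiral-odd DA, the GPDs cancel in the ratio
\begin{equation}
\frac{\cM_L(\pi^+\omega_T)}{\cM_L(\pi^+\rho^0_T)}
=\frac{f_\omega^\perp}{f_\rho^\perp}\;\frac{3}{\sin^2(\theta/2)}\,,
\label{ratio}
\end{equation}
where $\theta$ is the angle between the photon and the pion. The $\omega$ channel is therefore the
more favourable one.

For a transverse photon in the same range, the second term of Eq.~(\ref{key}) contains the factor
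$|\ell_y|/\nu\le|\ell_y|/\mu$. Eq.~(\ref{coll}) is then recovered, with a correction of order
$\Lambda/Q$. This correction is controlled by the photon virtuality and is not reduced by
increasing the mass of the pair.

\subsection{Photoproduction}
\label{sec:real}

For a real photon, consider forward scattering of the nucleon without helicity flip. The chiral-odd
GPDs do not contribute there, so Eq.~(\ref{coll}) predicts that the $\rho_T$ amplitude vanishes at
order $s^{-3/2}$. We evaluate two contributions to $\cM_{\rm DS}$ which contradict this prediction.

The first comes from the chiral-odd component of the photon,
\begin{equation}
c^\gamma=ee_q\,f_\gamma\,\phi_\gamma(z,b)\,\hat\epsilon_\gamma\,.
\end{equation}
Here $\phi_\gamma(z,0)$ is the twist 2 photon DA, and $f_\gamma$ is, up to a sign convention, the
product of the quark condensate and of its magnetic susceptibility \cite{BBK}. We combine it with
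the components (\ref{mesons}). The odd correlators are now those of the photon and of the $\rho$.
Apart from flavour and scalar functions, each one-loop diagram equals
\[
4\,r_\chi\,\big(\tilde F\,\epsilon_\gamma\cdot\epsilon_\rho^*
+i\zeta\,F\,\epsilon_\gamma\times\epsilon^*_\rho\big)\,,
\]
where $\zeta=\pm$ records whether $\hat\epsilon_\gamma$ stands before or after
$\hat\epsilon^*_\rho$ in the trace. The flavour-weighted sums of $r_\chi$ and of $\zeta r_\chi$ are
$-8(e_u-e_d)/\sqrt2$ and $-8(e_u+e_d)\,t/(\sqrt2\,u)$. By Eq.~(\ref{mixed}), the two diagrams of
$T_2$ give together $-64(st/u^2)\,\tilde F\,\epsilon_\gamma\cdot\epsilon^*_\rho$, times their
flavour factor. The result is
\begin{align}
\cM_\chi={}&-\frac{8\sqrt2\,i\,\pi^5\alpha_s^2C_F\,e\,f_\gamma f_\pi f_\rho^\perp}{N_c^4\sqrt{stu}}
\int_0^1\frac{dz}{z^2\bar z^2}\int db\;\phi_\gamma\,\phi_\pi\,\phi_\perp\nonumber\\
&\times\left[(e_u-e_d)\Big(1+\frac{2N_c\,st}{u^2}\Big)\tilde F\;\epsilon_\gamma\cdot\epsilon_\rho^*
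+i(e_u+e_d)\,\frac tu\,F\;\epsilon_\gamma\times\epsilon^*_\rho\right].
\label{Mchi}
\end{align}
No orbital angular momentum is needed, and the $\rho$ inherits the helicity of the photon. Only the
chiral-even nucleon distributions appear.

The second contribution shows that the effect persists for a purely pointlike photon. The $\rho_T$
has a chiral-even component with one unit of orbital angular momentum. Rotation and reflection
symmetry fix its form,
\begin{equation}
c^\rho=ib\,\big[\psi_V(z,b)\,\epsilon_\rho^{*y}+i\sigma_3\,\psi_A(z,b)\,\epsilon_\rho^{*x}\big]\,,
\label{orbital}
\end{equation}
and charge conjugation makes $\psi_V$ odd and $\psi_A$ even under $z\to\bar z$. At $b=0$ these
functions are proportional to the twist 3 DAs $\varphi_1^T$ and $\varphi_A^T$ of Ref.~\cite{AIPSW}.
The factor $b$ is compensated by the $1/b$ of the photon.

Take both linear polarizations along $x$, or both along $y$, and set $X=\psi_A$ or
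$X=(2z-1)\psi_V$ respectively. Then $\tr[c^\gamma c^\rho]=-N_c\,ee_qX/\pi^2$ and
$\tr[\sigma_3c^\gamma c^\rho]=0$, while $\tr[c^Nc^\pi]=-4f_\pi\phi_\pi\tilde F$. By
Eq.~(\ref{same}), the leading-colour term $T_2$ gives
\begin{equation}
\cM_{\rm orb}=\frac{4\sqrt2\,i\,\pi^3\alpha_s^2C_F\,e\,(e_u-e_d)\,f_\pi}{N_c^2\sqrt{stu}}\;
\frac{s^2+t^2}{u^2}\int_0^1\frac{dz}{z^2\bar z^2}\int db\;\phi_\pi\,X\,\tilde F\,.
\label{Morb}
\end{equation}
The corresponding part of $T_1$ has at most a simple pole at $u=0$, so it cannot cancel this term
identically. Other orbital components contribute through the same rules
(\ref{R})--(\ref{mixed}).

Adding the component (\ref{orbital}) leaves every twist 2 distribution unchanged, yet it changes the
amplitude at order $s^{-3/2}$. It follows that {\em no choice of coefficient function can make
Eq.~(\ref{coll}) exact at leading power at Born order}. Eqs.~(\ref{Mchi}) and (\ref{Morb}) are a
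background to transversity in the $\rho_T$ rate. Their $z$ integrals converge for wave functions
which vanish linearly at the end points, so the effect is not an end-point singularity.

\section{Regge limit and higher orders}
\label{sec:regge}

\subsection{Comparison with the impact representation}

Our normalization can be tested on $\gamma_L^*p\to\rho_L^+\rho_L^0n$, with the $\rho^0$ emitted
close to the photon direction, so that $-u\simeq p_T^2\ll s$. The diagrams $(\gamma\rho^0)(N\rho^+)$
dominate. With $c^\rho=f_\rho\phi$ for both mesons, Eqs.~(\ref{DS}), (\ref{same}) and (\ref{intL})
give, up to a phase,
\begin{equation}
\cM_L=\frac{16\sqrt2\,\pi^4\alpha_s^2C_F\,e\,f_\rho^2\,s}{N_c^2\,p_T^5}
\int_0^1dz\,\frac{\phi^2(z)\,F}{(z\bar z)^{3/2}}\,.
\label{regge}
\end{equation}
The high-energy amplitude for this process is known for any $Q/p_T$ \cite{IPST,EPS}. In our
notation, and again up to a phase, it is
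\begin{equation}
\cM_L=\frac{8\pi^2\alpha_sC_Ff_\rho\,s}{N_c\,p_T^4}\int_0^1\frac{dz\,\phi(z)\,F}{z^2\bar z^2}\,
\Phi(z)\,,
\end{equation}
with the impact factor
\begin{equation}
\Phi(z)=\frac{\sqrt2\,\pi\alpha_s\,e f_\rho\,Q}{N_c}\int_0^1dv\,v\bar v\,\phi(v)\,
\big[G(z-v)+G(z-\bar v)-G(v)-G(\bar v)\big]\,,
\end{equation}
where $G(w)=(w^2p_T^2+v\bar vQ^2)^{-1}$. For $Q\ll p_T$ we have
$Q\,G(w)\to\pi\delta(w)/(p_T\sqrt{v\bar v})$, and the last two terms drop out. Thus
\[
\Phi\to\frac{2\sqrt2\,\pi^2\alpha_s\,ef_\rho}{N_c\,p_T}\,\sqrt{z\bar z}\,\phi(z)\,,
\]
which reproduces Eq.~(\ref{regge}). This $Q$-independent limit also offers an explanation of the
small-$Q^2$ behaviour reported in Ref.~\cite{CPS}.

\subsection{Sudakov effects}

At higher orders, the separation of the two scatterings generates double logarithms. For
meson-meson scattering they are known to exponentiate \cite{Mueller,BS}. At leading accuracy, the
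eight quark lines multiply the $b$ integrand by
\begin{equation}
\exp\Big\{-c_S\Big[L\ln\frac LB-L+B\Big]\Big\}\,,\qquad c_S=\frac{16\,C_F}{11-2n_f/3}\,,
\end{equation}
where $L=\ln(\sqrt s/\Lambda_{QCD})$ and $B=-\ln(|b|\Lambda_{QCD})$. We have {\em not} proved that
this resummation carries over when two of the mesons are replaced by the photon and nucleon
correlators. The rest of this subsection is an estimate which assumes that it does.

The integrands of Eqs.~(\ref{Mchi}) and (\ref{Morb}) tend to constants at small $b$, and the measure
is proportional to $e^{-B}dB$. The saddle point is at $B=c_SL/(1+c_S)$. Up to logarithms, the
real-photon term $\cM_{\rm DS}$ is then multiplied by
\begin{equation}
\Big(\frac{\Lambda_{QCD}}{\sqrt s}\Big)^{\delta}\,,\qquad
\delta=c_S\ln\Big(1+\frac1{c_S}\Big)\simeq0.83\quad(n_f=3)\,,
\end{equation}
which is the exponent of the meson-meson case. Eq.~(\ref{coll}) would thus be recovered
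asymptotically, in line with the conclusion of Ref.~\cite{FSZ}. Since $\delta<1$, the double
scattering would still fall more slowly than a twist 3 correction. Similarly, Eq.~(\ref{ML}) should
be a good approximation only as long as $\alpha_s\ln^2(s/Q^2)$ is small.

\section{Conclusion}

At Born order, the leading-power amplitude for the photoproduction of a meson pair is the sum of the
known collinear term and of the double scattering term (\ref{DS}). The latter comes from the only
pinch located away from the end points, and it is present in the quark channels which have no
Glauber gluon exchange. With a real photon it probes the hadrons at finite transverse separation,
and it produces a $\rho_T$ without any chiral-odd GPD. A virtuality $Q\gg\Lambda$ suppresses this
background. The same pinch then gives the longitudinal amplitude (\ref{ML}), a closed-form twist 2
expression for the transversity GPDs in the ERBL region, together with the ratio (\ref{ratio}).

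Several questions are left open. An all-order formula, including Wilson lines, soft gluons and the
Sudakov factor, has yet to be derived. The end-point regions, which we have set aside, need a
separate study. We have also made no numerical estimate of $\cM_{\rm DS}$, which requires models for
the $b$ dependence of the four correlators. Such an estimate should be made before meson-pair
photoproduction data are interpreted in terms of GPDs alone.

\end{document}
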